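\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}

\begin{document}

\title[A short proof of oscillations in LRP distance]
{A short proof of arithmetic oscillations of the chemical distance in long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemical distance in long-range percolation on $\Z^d$, with all nearest-neighbor edges present and connection probabilities asymptotic to $\beta|x-y|^{-s}$ for $s\in(d,2d)$. Biskup and Krieger proved that, outside a countable set of~$\beta$, the typical distance at spatial scale~$r$ is asymptotic to $\phi_\beta(r)(\log r)^\Delta$, where $\Delta:=1/\log_2(2d/s)$ and $\phi_\beta$ is periodic in $\log\log r$. They also computed the non-constant limit profile of $(\log\beta)^\Delta\phi_\beta$ as $\beta\to\infty$. We give a short, self-contained proof of both results. It yields the first for every $\beta>0$ and the second with a rate of convergence. The main observation is that inserting one edge at a random location barely affects the distance. This gives a subadditivity inequality for spatial averages of the distance itself.
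\end{abstract}

\maketitle

\section{Introduction and results}

Laws of large numbers for random metrics usually come from subadditivity. In first passage percolation the triangle inequality is all that is needed to apply Kingman's theorem~\cite{Kingman}. When long edges make the distance grow much more slowly than the Euclidean one, the triangle inequality is too wasteful and a substitute must be found. This note provides a simple substitute for long-range percolation in its polylogarithmic regime.

The model is as follows. Fix $d\ge1$, a norm $|\cdot|$ on $\R^d$ and an even function $\frakq\colon\Z^d\to[0,\infty]$ that is infinite at the nearest neighbors of the origin and obeys
\begin{equation}
\label{E:q}
\lim_{|x|\to\infty}|x|^s\frakq(x)=1
\end{equation}
for some $s>0$. Given $\beta>0$, declare each pair $\{x,y\}$ of distinct points of $\Z^d$ an occupied edge with probability
\begin{equation}
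\frakp_\beta(x,y):=1-\e^{-\beta\frakq(x-y)},
\end{equation}
independently over pairs. The \emph{chemical distance} $D(x,y)$ is the graph distance in the resulting graph. Since nearest-neighbor edges are occupied, it is at most the $\ell^1$-distance $|x-y|_1$.

The growth of $D$ depends strongly on~$s$. It is bounded for $s<d$ (Benjamini, Kesten, Peres and Schramm~\cite{BKPS}), nearly logarithmic for $s=d$ (Coppersmith, Gamarnik and Sviridenko~\cite{CGS}), a sublinear power for $s=2d$ (Ding and Sly~\cite{DS}, B\"aumler~\cite{Baumler}) and linear for $s>2d$ (Berger~\cite{Berger}). We consider the remaining range $d<s<2d$ and put
\begin{equation}
\gamma:=\frac s{2d}\in(\tfrac12,1)\quad\text{and}\quad\Delta:=\frac1{\log_2(1/\gamma)}>1,
\end{equation}
so that $\gamma^{-\Delta}=2$. Here Biskup~\cite{B1,B2} showed that $D(0,x)=(\log|x|)^{\Delta+o(1)}$. Biskup and Lin~\cite{BL} improved this to bounds of order $(\log|x|)^\Delta$, and found a sharp asymptotic for a continuum model. The sharp asymptotic on $\Z^d$ is due to Biskup and Krieger~\cite{BK}, whose two theorems we reprove. Writing $B(0,r):=\{x\in\Z^d\colon|x|\le r\}$, the first one reads:

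\begin{theorem}
\label{thm-1}
Let $s\in(d,2d)$. For every $\beta>0$ there is a continuous function $\phi_\beta\colon(1,\infty)\to(0,\infty)$, with $\phi_\beta(r^\gamma)=\phi_\beta(r)$ for all $r>1$, such that
\begin{equation}
\label{E:L1}
\frac1{r^d}\sum_{x\in B(0,r)}E\,\biggl|\frac{D(0,x)}{\phi_\beta(r)(\log r)^\Delta}-1\biggr|\;\underset{r\to\infty}\longrightarrow\;0.
\end{equation}
In particular, for each $\epsilon>0$,
\begin{equation}
\label{E:prob}
\frac1{r^d}\,\#\biggl\{x\in B(0,r)\colon\Bigl|\frac{D(0,x)}{\phi_\beta(r)(\log r)^\Delta}-1\Bigr|>\epsilon\biggr\}\;\underset{r\to\infty}{\overset P\longrightarrow}\;0.
\end{equation}
For each $r>1$, the function $\beta\mapsto\phi_\beta(r)$ is non-increasing and left-continuous, and its discontinuities lie in an at most countable set $\Sigma$ that does not depend on~$r$.
\end{theorem}

This contains \cite[Theorem~1.1]{BK}, where \eqref{E:prob} is obtained only for $\beta\notin\Sigma$. The second theorem describes $\phi_\beta$ for large~$\beta$. It is phrased in terms of the $1$-periodic function $\psi_\beta(t):=\phi_\beta(\e^{\gamma^{-t}})$.

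\begin{theorem}
\label{thm-2}
Let $s\in(d,2d)$. For $\beta>1$, write $\log\beta=u(\beta)\gamma^{-m(\beta)}$ with $m(\beta)\in\Z$ and $u(\beta)\in[1,\gamma^{-1})$. Then, as $\beta\to\infty$ and uniformly in $t\in[0,1]$,
\begin{multline}
\label{E:main}
(\log\beta)^\Delta\,\psi_\beta\biggl(t+\frac{\log\frac{u(\beta)}{2d-s}}{\log(1/\gamma)}\biggr)\\
=\Bigl[\frac s{2d-s}(2\gamma)^{-t}-2\frac{s-d}{2d-s}2^{-t}\Bigr](2d-s)^\Delta+O\Bigl(\frac{\log\log\beta}{\log\beta}\Bigr).
\end{multline}
\end{theorem}

This is \cite[Theorem~1.2]{BK} with an explicit error term. The limit is positive and not constant. Hence, as noted in~\cite{BK}, for large $\beta$ the function $\phi_\beta$ is non-constant and of order $(\log\beta)^{-\Delta}$.

\section{Main ideas, earlier work and open questions}

We first describe the argument informally and then compare it with the existing one. The proofs in Sections~\ref{sec-3}--\ref{sec-5} do not depend on this section. The only result from percolation theory that they use is the van den Berg--Kesten inequality.

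\subsection{Outline of the argument}
Let $N:=1+D$ be the number of vertices on a shortest path. If the edge $\{z,z'\}$ is occupied, then
\begin{equation}
\label{E:triangle}
N(0,y)\le N(0,z)+N(z',y).
\end{equation}
Suppose that $|y|\approx\e^\ell$ and that $z$ and $z'$ range over balls of radii $\e^{\ell_1}$ and $\e^{\ell_2}$ around $0$ and~$y$. These balls are joined by many edges once $\ell_1+\ell_2$ slightly exceeds $2\gamma\ell$. The proofs in~\cite{BL,BK} select one such edge, and must then deal with the dependence between its location and the two distances on the right of~\eqref{E:triangle}.

We do not select an edge. When many edges are present already, adding one more at a uniformly random position has almost no effect on $N(0,y)$. So \eqref{E:triangle} is nearly true for \emph{most} pairs $(z,z')$, occupied or not, and we may average it over both balls. If $a(\ell)$ denotes the mean of $N(0,\cdot)$ over a ball of radius about $\e^\ell$, we get
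\[
a(\ell)\le(1+O(1/\ell))\bigl[a(\ell_1)+a(\ell_2)\bigr],\qquad \ell_1+\ell_2=2\gamma\ell.
\]
It follows that $F(\ell):=\lim_n2^{-n}a(\gamma^{-n}\ell)$ exists, is convex and obeys $F(\ell/\gamma)=2F(\ell)$. The averaging is over deterministic sets, so the ergodic theorem upgrades convergence of means to a law of large numbers.

For large $\beta$, one edge typically suffices to reach distance almost $\beta^{1/s}$. In terms of $b:=\log\beta/(2d-s)$, this gives $F(b)\le1+o(1)$. By scaling and convexity, $F$ then lies asymptotically below the polygon with vertices $(\gamma^{-j}b,2^j)$, $j\in\Z$. This polygon, in other coordinates, is the limit in~\eqref{E:main}. A first-moment bound on the volume of chemical balls shows that $F$ also lies asymptotically above it.

\subsection{Remarks and connections}

\noindent(1) \textsl{What is removed}: The proof of Theorem~\ref{thm-1} in~\cite{BK} first treats a spatially restricted distance. It uses a coupling to Poisson processes, a random endpoint whose law solves a fixed-point equation, and variance estimates imported from~\cite{BL}. It then passes to $D$ through a sequence of less restricted distances, changing $\beta$ slightly at each step, which is the source of the exceptional set. None of this is needed here. The upper bound in Theorem~\ref{thm-2} is proved in \cite[Section~4]{BK} by an induction over all path lengths, uniform over a family of random endpoints. Here it is an estimate on paths of one edge.

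\smallskip\noindent(2) \textsl{What is retained}: The dyadic picture behind \eqref{E:triangle} is from~\cite{B1}. Subadditivity along doubly exponential scales, and convexity through unequal radii, are from~\cite{BL}. Deducing left-continuity from a decreasing limit follows~\cite{BK}. Our lower bound is the long-edge recursion of Trapman~\cite{Trapman} and Biskup~\cite{B2}, used also in~\cite{BK} and by Lakis, Lengler, Petrova and Schiller~\cite{LLPS}. There we have only shortened the bookkeeping. The function $\Theta$ of Section~\ref{sec-5} is an affine image of the exponent sequence of~\cite{BK}, namely $\Theta(k)=1+(2d-s)\theta_{k-1}$.

\smallskip\noindent(3) \textsl{Tools from elsewhere}: Lemma~\ref{lemma-level} is a version, for biased product measures, of the level-$1$ inequality of Talagrand~\cite{Talagrand} and Chang~\cite{Chang}. Its proof is the standard one, dual to the entropy argument of Impagliazzo, Moore and Russell~\cite{IMR}. Influence bounds were combined with spatial averaging, for a different purpose, by Benjamini, Kalai and Schramm~\cite{BKS}. Obtaining $L^1$-convergence from a one-sided bound and convergence of means is familiar from proofs of Kingman's theorem.

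\smallskip\noindent(4) \textsl{Questions not settled here}: We do not show that $\beta\mapsto\phi_\beta(r)$ is continuous everywhere, nor that $\phi_\beta$ is non-constant for small~$\beta$. As in~\cite{BK}, the asymptotic concerns most points of a large ball rather than each individual point.

\section{Proof of Theorem~\ref{thm-1}}
\label{sec-3}

Throughout, $c,C,C_0,C_1,C_2$ are positive constants that depend only on $d$, $s$, $\frakq$ and the norm, and \emph{never on~$\beta$}. The values of $c$ and $C$ may change from line to line. We write $x_+:=\max\{x,0\}$ and use \eqref{E:q} to fix $r_0>0$ such that $\frakq(x)\ge\frac12|x|^{-s}$ whenever $|x|>r_0$.

\subsection{Subadditivity for averages}
Put
\begin{equation}
b:=\frac{\log\beta}{2d-s},\qquad K:=\frac3{2d-s},\qquad\rho(\ell):=\ell^K\e^{\ell-b},\qquad\Lambda_\ell:=B\bigl(0,\rho(\ell)\bigr)
\end{equation}
for $\ell>0$, and note that $\#\Lambda_\ell\ge c\rho(\ell)^d$. The radii are chosen so that
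\begin{equation}
\label{E:radii}
\ell_1+\ell_2=2\gamma\ell\quad\Rightarrow\quad\beta\,\frac{\rho(\ell_1)^d\rho(\ell_2)^d}{\rho(\ell)^s}=\frac{(\ell_1\ell_2)^{Kd}}{\ell^{Ks}}.
\end{equation}
With $N(x,y):=1+D(x,y)$, define
\begin{equation}
A_\ell(x):=\frac1{\#\Lambda_\ell}\sum_{z\in\Lambda_\ell}N(x,x+z)\quad\text{and}\quad a(\ell):=EA_\ell(0).
\end{equation}
The following estimate is the core of the paper.

\begin{proposition}
\label{prop-sub}
There is $C_0\ge1$ such that, whenever $\ell_1+\ell_2=2\gamma\ell$ and $\max\{|b|,1\}\le\ell_1,\ell_2\le\ell$, we have for all $y\in\Lambda_\ell$
\begin{equation}
\label{E:sub}
E\Bigl[\bigl(N(0,y)-A_{\ell_1}(0)-A_{\ell_2}(y)\bigr)_+\Bigr]\le\frac{C_0}\ell\,EN(0,y)
\end{equation}
and, consequently,
\begin{equation}
\label{E:sub-mean}
(1-C_0/\ell)\,EN(0,y)\le a(\ell_1)+a(\ell_2).
\end{equation}
\end{proposition}

The proof needs a bound on the effect of inserting an edge. Let $\omega_e$ be the indicator that the edge $e$ is occupied, and let $p_e:=E\omega_e$. For a function $f$ of the configuration $\omega$, let $f^e$ be its value after $\omega_e$ is set to one.

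\begin{lemma}
\label{lemma-level}
Let $f$ be a measurable, non-increasing function of $\omega$ with values in $[1,M]$, and set $I_e:=E(f-f^e)/Ef$. Then $\sum_ep_eI_e^2\le2\log M$.
\end{lemma}

\begin{proof}
Restrict all sums to an arbitrary finite set of edges, and put $S:=\sum_ep_eI_e^2$ and $Y:=\sum_eI_e(p_e-\omega_e)$. Since $E(\omega_ef)=p_eEf^e$, we have $E(fY)/Ef=S$. As $I_e\ge0$, independence gives
\[
E\e^Y\le\exp\Bigl\{\sum_ep_e(\e^{-I_e}-1+I_e)\Bigr\}\le\e^{S/2}.
\]
Jensen's inequality for the probability measure with density $f/Ef$ now shows $\e^S\le E(f\e^Y)/Ef\le M\e^{S/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sub}]
We apply the lemma to $f:=N(0,y)$ and $M:=1+|y|_1$. Here $\log M\le C\ell$, because $\ell\ge\max\{|b|,1\}$. For $(z,z')\in\Pi:=\Lambda_{\ell_1}\times(y+\Lambda_{\ell_2})$, set
\[
J(z,z'):=\frac1{Ef}\,E\Bigl[\bigl(f-N(0,z)-N(z',y)\bigr)_+\Bigr]\in[0,1].
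\]
By convexity of $x\mapsto x_+$, it suffices to show that the average of $J$ over $\Pi$ is at most $C/\ell$. Note that our assumptions force $\ell_1,\ell_2\ge(2\gamma-1)\ell$.

The fraction of pairs in $\Pi$ with $|z-z'|\le r_0$ is at most $C/\#\Lambda_{\ell_2}\le C\ell_2^{-Kd}\le C/\ell$. Let $\Pi'$ be the set of the remaining pairs, and let $e:=\{z,z'\}$ for $(z,z')\in\Pi'$. Then $f^e\le\min\{f,\,N(0,z)+N(z',y)\}$, so $J(z,z')\le I_e$. Moreover $|z-z'|\le3\rho(\ell)$, while $\ell\ge\max\{b/\gamma,1\}$ gives $\rho(\ell)^s\ge\beta$. Hence $p_e\ge c\beta\rho(\ell)^{-s}$. Each edge arises from at most two pairs, so Lemma~\ref{lemma-level} and \eqref{E:radii} yield
\[
\frac1{\#\Pi}\sum_{(z,z')\in\Pi'}J(z,z')^2\le\frac{C\rho(\ell)^s\log M}{\beta\rho(\ell_1)^d\rho(\ell_2)^d}\le\frac{C\ell}{\ell^{K(2d-s)}}=\frac C{\ell^2}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Convergence of the means}
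Set $\ell_\beta:=\max\{|b|,2C_0\}$ and $C_1:=2C_0\gamma/(1-\gamma)$. We can now construct the scaling function.

\begin{lemma}
\label{lemma-F}
For every $\ell>0$, the limit
\begin{equation}
\label{E:F}
F(\ell):=\lim_{n\to\infty}2^{-n}a(\gamma^{-n}\ell)
\end{equation}
exists in $[0,\infty)$. The function $F$ is non-decreasing, continuous and convex, it obeys $F(\ell/\gamma)=2F(\ell)$, and
\begin{equation}
\label{E:finite}
\forall\ell\ge\ell_\beta\colon\quad F(\ell)\le\e^{C_1/\ell}a(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell\ge\ell_\beta$. Use \eqref{E:sub-mean} with $(\ell/\gamma,\ell,\ell)$ in place of $(\ell,\ell_1,\ell_2)$ and average over~$y$. Since $1-x\ge\e^{-2x}$ on $[0,\frac12]$, we get $a(\ell/\gamma)\le2\e^{2C_0\gamma/\ell}a(\ell)$. Equivalently, $g(\ell):=\e^{C_1/\ell}a(\ell)$ obeys $g(\ell/\gamma)\le2g(\ell)$. Thus, for any $\ell>0$, the sequence $2^{-n}g(\gamma^{-n}\ell)$ is non-increasing as soon as $\gamma^{-n}\ell\ge\ell_\beta$. This gives \eqref{E:F}, \eqref{E:finite} and the scaling relation.

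Next let $\ell',\ell_1,\ell_2\in(0,\ell]$ with $\ell_1+\ell_2=2\gamma\ell$. Multiply all four numbers by $\gamma^{-n}$, average \eqref{E:sub-mean} over $y\in\Lambda_{\gamma^{-n}\ell'}$, divide by $2^n$ and let $n\to\infty$. The result is
\[
F(\ell')\le F(\ell_1)+F(\ell_2).
\]
The choice $\ell_1=\ell_2=\gamma\ell$ shows that $F$ is non-decreasing. The choice $\ell'=\ell=x/\gamma$ shows that $2F(x)\le F(x-h)+F(x+h)$ for $0\le h\le(\gamma^{-1}-1)x$. Using this at $x+h$ in place of $x$ and letting $h\downarrow0$ gives $F(x+)\le F(x)$. Using it at $x$ then gives $F(x)\le F(x-)$. So $F$ is continuous and locally midpoint convex, and hence convex.
\end{proof}

\subsection{Law of large numbers}
The next lemma bounds the random distance from above. The matching bound from below will come from~\eqref{E:finite}.

\begin{lemma}
\label{lemma-upper}
For every $\ell>0$,
\begin{equation}
\max_{y\in\Lambda_{\gamma^{-n}\ell}}E\Bigl[\bigl(2^{-n}N(0,y)-F(\ell)\bigr)_+\Bigr]\;\underset{n\to\infty}\longrightarrow\;0.
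\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $B_n:=\Lambda_{\gamma^{-n}\ell}$ and $X_n:=2^{-n}A_{\gamma^{-n}\ell}(0)$, so that $EX_n\to F(\ell)$. Let $\tau_y$ be the shift of configurations that moves $y$ to the origin. By \eqref{E:sub} and \eqref{E:sub-mean},
\begin{equation}
\label{E:delta}
\delta_n:=\max_{y\in B_n}E\Bigl[\bigl(2^{-n}N(0,y)-\tfrac12X_{n-1}-\tfrac12X_{n-1}\circ\tau_y\bigr)_+\Bigr]=O(\gamma^n)
\end{equation}
as $n\to\infty$ with $\beta$ and $\ell$ fixed. It therefore suffices to prove $E[(X_n-F(\ell))_+]\to0$.

For $f\in L^1(P)$ define
\[
U_nf:=\frac1{\#B_n}\sum_{y\in B_n}f\circ\tau_y\quad\text{and}\quad Q_nf:=\tfrac12f+\tfrac12U_nf.
\]
These are commuting linear contractions of $L^1(P)$ that preserve order, constants and expectations. Also $\|U_nf\|_1\to0$ whenever $Ef=0$. This is the mean ergodic theorem: if $f$ depends on finitely many edges, then $U_nf$ has variance $O(1/\#B_n)$, and such functions are dense.

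Fix $k$, put $f_k:=X_k-EX_k$ and let $f_n:=Q_nf_{n-1}$ for $n>k$. Averaging over $y$ in \eqref{E:delta} gives $E[(X_n-Q_nX_{n-1})_+]\le\delta_n$. Since $(Q_nf)_+\le Q_n(f_+)$, induction on $n$ shows
\[
E\bigl[(X_n-EX_k-f_n)_+\bigr]\le\sum_{j=k+1}^n\delta_j.
\]
Commutativity gives $\|U_nf_{n-1}\|_1\le\|U_nf_k\|_1$, and so $\|f_n\|_1\le\frac12\|f_{n-1}\|_1+\frac12\|U_nf_k\|_1$. The last term tends to zero, and hence so does $\|f_n\|_1$. We conclude that
\[
\limsup_{n\to\infty}E\bigl[(X_n-EX_k)_+\bigr]\le\sum_{j>k}\delta_j,
\]
and it remains to let $k\to\infty$.
\end{proof}

We also need to know that $F>0$. This is part of Corollary~\ref{cor-lower} below, whose proof uses nothing from this section beyond the definition~\eqref{E:F}.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Define
\begin{equation}
\label{E:phi}
\phi_\beta(r):=(\log r)^{-\Delta}F(\log r).
\end{equation}
This function is positive and continuous. Since $\gamma^{-\Delta}=2$, it obeys $\phi_\beta(r^\gamma)=\phi_\beta(r)$.

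To prove \eqref{E:L1}, write $r=\rho(\gamma^{-n}\lambda)$ with $n=n(r)\in\Z$ and $\lambda=\lambda(r)\in[1,\gamma^{-1})$. By compactness, it suffices to let $r\to\infty$ along a sequence for which $\lambda$ converges to some~$\ell$. Then $\gamma^n\log r\to\ell$, and so
\begin{equation}
\label{E:norm}
2^{-n}\phi_\beta(r)(\log r)^\Delta=F(\gamma^n\log r)\longrightarrow F(\ell)>0.
\end{equation}
Let $\xi$ be uniform on $B(0,r)=\Lambda_{\gamma^{-n}\lambda}$ and independent of the graph, and put $Z:=2^{-n}N(0,\xi)-F(\ell)$. For any $\ell'>\ell$ we eventually have $B(0,r)\subseteq\Lambda_{\gamma^{-n}\ell'}$, so Lemma~\ref{lemma-upper} gives $\limsup E(Z_+)\le F(\ell')-F(\ell)$. By continuity of $F$, we get $E(Z_+)\to0$. On the other hand, \eqref{E:finite} at $\gamma^{-n}\lambda$ gives, for large $r$,
\[
EZ\ge\e^{-C_1\gamma^n/\lambda}F(\lambda)-F(\ell)\longrightarrow0.
\]
Hence $E|Z|=2E(Z_+)-EZ\to0$. With \eqref{E:norm} this proves \eqref{E:L1}, and \eqref{E:prob} follows by Markov's inequality.

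We turn to the dependence on $\beta$, which we now mark by a subscript. Couple all values of $\beta$ by taking independent mean-one exponential variables $\zeta_{\{x,y\}}$ and calling $\{x,y\}$ occupied when $\zeta_{\{x,y\}}<\beta\frakq(x-y)$. Then $D_\beta$ is non-increasing in~$\beta$. By \eqref{E:L1} along the radii $r^{\gamma^{-n}}$, so is $\phi_\beta(r)$.

Fix $\beta$ and $\ell>\ell_\beta$, and let $\beta'\uparrow\beta$. The radius $\rho_{\beta'}(\ell)$ decreases to $\rho_\beta(\ell)$, so the corresponding closed lattice balls eventually coincide. A finite path occupied at $\beta$ is eventually occupied at $\beta'$, so $D_{\beta'}(0,z)\to D_\beta(0,z)$ for each~$z$. Bounded convergence gives $a_{\beta'}(\ell)\to a_\beta(\ell)$, and \eqref{E:finite} then shows
\[
\lim_{\beta'\uparrow\beta}F_{\beta'}(\ell)\le\e^{C_1/\ell}a_\beta(\ell).
\]
For arbitrary $\ell>0$, apply this at $\gamma^{-n}\ell$, divide by $2^n$ and let $n\to\infty$. We obtain $\lim_{\beta'\uparrow\beta}F_{\beta'}(\ell)\le F_\beta(\ell)$, which together with monotonicity is left-continuity.

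Finally, let $\Sigma$ be the union, over rational $\ell>0$, of the discontinuity sets of the monotone functions $\beta\mapsto F_\beta(\ell)$. This set is at most countable. Each $F_\beta$ is continuous and non-decreasing in~$\ell$, so squeezing $\ell$ between rationals gives continuity at $\beta\notin\Sigma$ for all $\ell>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-2}: upper bound}
\label{sec-4}

We begin by restating the theorem in terms of~$F$. Let $H\colon(0,\infty)\to(0,\infty)$ satisfy $H(\gamma^{-j})=2^j$ for $j\in\Z$ and be affine between consecutive such points. For $t\in[0,1]$,
\[
H(\gamma^{-t})=1+\frac{\gamma^{-t}-1}{\gamma^{-1}-1}=\frac s{2d-s}\gamma^{-t}-2\frac{s-d}{2d-s},
\]
so the main term on the right of \eqref{E:main} is $(2d-s)^\Delta2^{-t}H(\gamma^{-t})$. Since $u(\beta)/(2d-s)=\gamma^{m(\beta)}b$, periodicity and \eqref{E:phi} show that the left-hand side equals
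\[
(\log\beta)^\Delta\phi_\beta\bigl(\e^{\gamma^{-t}b}\bigr)=(2d-s)^\Delta2^{-t}F(\gamma^{-t}b).
\]
Theorem~\ref{thm-2} is thus equivalent to the statement that, as $\beta\to\infty$,
\begin{equation}
\label{E:goal}
F(wb)=H(w)+O\Bigl(\frac{\log b}b\Bigr)\quad\text{uniformly in }w\in[1,\gamma^{-1}].
\end{equation}

\begin{proof}[Proof of $\le$ in \eqref{E:goal}]
Let $\ell_*:=b/\gamma-(K+1)\log b$. For large $\beta$ we have $\ell_\beta=b\le\ell_*\le b/\gamma$. As $\e^{b/\gamma-b}=\beta^{1/s}$, it follows that
\[
\beta^{1/s}/b\le\rho(\ell_*)\le C\beta^{1/s}/b.
\]
If $z\in\Lambda_{\ell_*}$ and $|z|>r_0$, then the edge $\{0,z\}$ is vacant with probability at most $\e^{-cb^s}$. When it is occupied, $N(0,z)=2$. In all other cases we use $N(0,z)\le1+|z|_1$. Since $s>1$ and $\beta=\e^{(2d-s)b}$, this gives
\[
a(\ell_*)\le2+C\beta^{1/s}\e^{-cb^s}+\frac C{\#\Lambda_{\ell_*}}\le2+\frac Cb.
\]
By \eqref{E:finite}, $F(\ell_*)\le2(1+C/b)$. The scaling relation for $F$ then shows that
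\[
F(\ell)\le\Bigl(1+\frac Cb\Bigr)H\Bigl(\frac\ell{\gamma\ell_*}\Bigr)
\]
at all points $\ell=\gamma^j\ell_*$, $j\in\Z$. Between consecutive such points the right-hand side is affine and $F$ is convex, so the inequality holds for all $\ell>0$. Now take $\ell:=wb$, and use that $\gamma\ell_*=b-O(\log b)$ and that $H$ is locally Lipschitz.
\end{proof}

\section{Proof of Theorem~\ref{thm-2}: lower bound}
\label{sec-5}

The lower bound comes from an estimate on the expected volume of chemical balls,
\[
V(k):=\sum_{x\in\Z^d}P\bigl(N(0,x)\le k\bigr).
\]
Let $\Theta$ be the inverse function of~$H$. It is the piecewise affine interpolation of $x\mapsto x^{1/\Delta}$ at the powers of two. Hence $\Theta$ is increasing and concave, with
\begin{equation}
\label{E:Theta}
\Theta(1)=1,\qquad\Theta(2x)=\gamma^{-1}\Theta(x),\qquad x^{1/\Delta}\le\gamma^{-1}\Theta(x).
\end{equation}
The following is a variant of \cite[Proposition~5.1]{BK}, which we prove in full below.

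\begin{proposition}
\label{prop-vol}
There is $C_2$ such that $V(k)\le\e^{d(b_++C_2)\Theta(k)}$ for all $\beta>0$ and all integers $k\ge1$.
\end{proposition}

We first draw the consequence that we need.

\begin{corollary}
\label{cor-lower}
For all $\beta>0$ and $\ell>0$, we have $F(\ell)\ge H\bigl(\ell/(b_++C_2)\bigr)>0$.
\end{corollary}

\begin{proof}
Pick $\mu>0$ with $(b_++C_2)\Theta(\mu)<\ell$ and put $k_n:=\lfloor2^n\mu\rfloor$. Then $\Theta(k_n)\le\gamma^{-n}\Theta(\mu)$ for large $n$, so Proposition~\ref{prop-vol} gives $V(k_n)=o(\#\Lambda_{\gamma^{-n}\ell})$. Therefore
\[
a(\gamma^{-n}\ell)\ge k_n\Bigl(1-\frac{V(k_n)}{\#\Lambda_{\gamma^{-n}\ell}}\Bigr)=\bigl(\mu-o(1)\bigr)2^n,
\]
and so $F(\ell)\ge\mu$. Now take the supremum over~$\mu$.
\end{proof}

\begin{proof}[Proof of $\ge$ in \eqref{E:goal}]
For large $\beta$, Corollary~\ref{cor-lower} gives $F(wb)\ge H(wb/(b+C_2))\ge H(w)-C/b$ for all $w\in[1,\gamma^{-1}]$.
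\end{proof}

For the proposition we use the van den Berg--Kesten inequality~\cite{vdBK} in the following form. Consider finitely many events, each asserting that some path in a given family of finite paths is occupied. Then the probability that they all occur by means of edge-disjoint paths is at most the product of their probabilities. (Infinite families reduce to finite ones by monotone convergence.)

\begin{proof}[Proof of Proposition~\ref{prop-vol}]
As $V(k)$ is non-decreasing in $\beta$, we may assume $\beta\ge1$. Then $b\ge0$, and \eqref{E:q} gives $\frakp_\beta(z,z')\le C\beta|z-z'|^{-s}$ for all $z\ne z'$.

Let $k\ge2$ and $x\ne0$. If $N(0,x)\le k$, then a shortest path from $0$ to $x$ has a step $(z,z')$ with $|z-z'|\ge|x|/k$. If $z$ is the $i$-th vertex of this path, then $1\le i<k$, and the events $\{N(0,z)\le i\}$, $\{\omega_{\{z,z'\}}=1\}$ and $\{N(z',x)\le k-i\}$ occur by means of edge-disjoint paths. Summing over $i$, $z$ and $z'$ gives
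\[
P\bigl(N(0,x)\le k\bigr)\le C\Bigl(\frac R{|x|}\Bigr)^s,\quad\text{where}\quad R^s:=\beta k^{s+1}\max_{1\le i<k}V(i)V(k-i)\ge1.
\]
We use this for $|x|>R$ and bound the probability by one otherwise. As $s>d$, we get $V(k)\le CR^d$. In particular, $V(k)$ is finite by induction from $V(1)=1$.

Set $v(k):=b+\frac1d\log V(k)$. Because $\log\beta=(2d-s)b$, the parameter $\beta$ drops out of the recursion and survives only in the initial value:
\begin{equation}
\label{E:rec}
v(1)=b,\qquad v(k)\le\frac1{2\gamma}\max_{1\le i<k}\bigl[v(i)+v(k-i)\bigr]+C\log k,\quad k\ge2.
\end{equation}
To absorb the logarithm, let
\[
h(x):=x^{1/\Delta}-\epsilon\Bigl(\log x+\frac{\log2}{1-\gamma}\Bigr),
\]
where $0<\epsilon\le\Delta^{-1}(1-\Delta^{-1})$ is so small that $h(1)\ge0$. Then $h$ is concave on $[1,\infty)$ and
\[
\gamma^{-1}h(x/2)=h(x)-\epsilon(\gamma^{-1}-1)\log x.
\]
Choose $\kappa$ so that $\kappa\epsilon(\gamma^{-1}-1)$ equals the constant $C$ in~\eqref{E:rec}. By \eqref{E:Theta}, the function $G:=b\Theta+\kappa h$ is concave on $[1,\infty)$, with $G(1)\ge b$ and $\gamma^{-1}G(k/2)+C\log k=G(k)$. Concavity gives $G(i)+G(k-i)\le2G(k/2)$, so \eqref{E:rec} and induction show $v(k)\le G(k)$ for all $k\ge1$. Hence
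\[
\frac1d\log V(k)\le G(k)\le(b+\kappa/\gamma)\Theta(k),
\]
which is the claim with $C_2:=\kappa/\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumler}
J.~B\"aumler (2023). Distances in $1/\|x-y\|^{2d}$ percolation models for all dimensions. \textit{Commun. Math. Phys.} \textbf{404}, 1495--1570.

\bibitem{BKS}
I.~Benjamini, G.~Kalai and O.~Schramm (2003). First passage percolation has sublinear distance variance. \textit{Ann. Probab.} \textbf{31}, 1970--1978.

\bibitem{BKPS}
I.~Benjamini, H.~Kesten, Y.~Peres and O.~Schramm (2004). Geometry of the uniform spanning forest: transitions in dimensions $4,8,12,\dots$. \textit{Ann. Math.} \textbf{160}, 465--491.

\bibitem{vdBK}
J.~van den Berg and H.~Kesten (1985). Inequalities with applications to percolation and reliability. \textit{J. Appl. Probab.} \textbf{22}, 556--569.

\bibitem{Berger}
N.~Berger (2004). A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021.

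\bibitem{B1}
M.~Biskup (2004). On the scaling of the chemical distance in long-range percolation models. \textit{Ann. Probab.} \textbf{32}, 2938--2977.

\bibitem{B2}
M.~Biskup (2011). Graph diameter in long-range percolation. \textit{Random Struct. \& Alg.} \textbf{39}, 210--227.

\bibitem{BK}
M.~Biskup and A.~Krieger (2024). Arithmetic oscillations of the chemical distance in long-range percolation on $\Z^d$. \textit{Ann. Appl. Probab.} \textbf{34}, 2986--3017. Numbering refers to arXiv:2112.12365.

\bibitem{BL}
M.~Biskup and J.~Lin (2019). Sharp asymptotic for the chemical distance in long-range percolation. \textit{Random Struct. \& Alg.} \textbf{55}, 560--583.

\bibitem{Chang}
M.-C.~Chang (2002). A polynomial bound in Freiman's theorem. \textit{Duke Math. J.} \textbf{113}, 399--419.

\bibitem{CGS}
D.~Coppersmith, D.~Gamarnik and M.~Sviridenko (2002). The diameter of a long-range percolation graph. \textit{Random Struct. \& Alg.} \textbf{21}, 1--13.

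\bibitem{DS}
J.~Ding and A.~Sly (2013). Distances in critical long range percolation. arXiv:1303.3995.

\bibitem{IMR}
R.~Impagliazzo, C.~Moore and A.~Russell (2014). An entropic proof of Chang's inequality. \textit{SIAM J. Discrete Math.} \textbf{28}, 173--176.

\bibitem{Kingman}
J.F.C.~Kingman (1973). Subadditive ergodic theory. \textit{Ann. Probab.} \textbf{1}, 883--899.

\bibitem{LLPS}
K.~Lakis, J.~Lengler, K.~Petrova and L.~Schiller (2024). Improved bounds for polylogarithmic graph distances in scale-free percolation and related models. arXiv:2405.07217.

\bibitem{Talagrand}
M.~Talagrand (1996). How much are increasing sets positively correlated? \textit{Combinatorica} \textbf{16}, 243--258.

\bibitem{Trapman}
P.~Trapman (2010). The growth of the infinite long-range percolation cluster. \textit{Ann. Probab.} \textbf{38}, 1583--1608.

\end{thebibliography}

\end{document}
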